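\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[bookmarks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{A short proof of Lim's theorems on abelian vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K. J. Lim proved that an indecomposable Specht module $S^\mu$ in characteristic $p$ can have an abelian vertex only if $\mu$ is a $p^2$-core. He determined its complexity, identified the vertex when $p$ is odd or $\mu$ is $2$-regular, and proved the converse for $2$-regular partitions when $p=2$. We give a short proof of all these results from textbook facts. The first step is a single chain of inequalities for the order of the vertex. For the converse, a chessboard colouring and a trace computation split $S^\mu$ off a permutation module. We need no criterion for the simplicity of Specht modules and no knowledge of the vertices of Young modules.
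\end{abstract}

\maketitle

\section{Introduction}

Two basic measures of how far a module for a finite group is from being projective are its vertex, introduced by J. A. Green \cite{Green}, and its complexity, introduced by J. Alperin and L. Evens \cite{AE}. Neither is known in general for the Specht modules of the symmetric groups. M. Wildon \cite{W1} showed that the Specht modules with non-trivial cyclic vertices are those of $p$-weight one, and general lower bounds for the vertices were found by Wildon \cite{W2} and E. Giannelli \cite{Gia}. The case of abelian vertices was treated by K. J. Lim \cite{Lim}, whose three main theorems are recalled in \S\ref{S:main}.

Lim's argument, the only one we know of, rests on a theorem of C. Bessenrodt relating dimension to complexity, on the minimal degree of a faithful permutation representation of an abelian group, and on the classification of the maximal elementary abelian subgroups of $\sym{n}$. For $p=2$ it also lists the $2$-regular $4$-cores, applies the classification of simple Specht modules by G. James and A. Mathas \cite{JM}, and then uses J. Grabmeier's determination of the vertices of Young modules \cite{Grab}.

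In this article we prove the same three theorems without any of these ingredients. Let $w$ be the $p$-weight of $\mu$. The hook formula and Green's theorem show that a vertex of $S^\mu$ has order at least $p^w$. An abelian $p$-group moving at most $pw$ points has order at most $p^w$. The case of equality gives the first theorem, and the second for odd $p$. For a $2$-regular $4$-core we show directly that $S^\mu$ is a summand of the permutation module on the cosets of a group generated by $w$ disjoint transpositions. Its vertex, source and simplicity all follow from this.

The strategy of playing the hook formula against the defect group is due to Wildon \cite{W1} and Lim \cite{Lim}; our change is to compare only the orders of the groups. Bounding an abelian permutation group by its orbit lengths is classical \cite{BM}. The argument for $p=2$ is different from Lim's, but its tools are familiar. Alternating partitions appear in \cite[\S 3.6]{FL}. Block idempotents are used to control the shape of rim hooks in work on Rouquier blocks, for example in \cite{Hem}. The trace computation is Higman's criterion combined with Schur's lemma, as in the theory of irreducible lattices \cite{Kn}.

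We collect the background in \S\ref{S:prelim}, state the theorems in \S\ref{S:main} and prove them in \S\ref{S:proofs}. Two remarks follow in \S\ref{S:remarks}.

\section{Preliminaries}\label{S:prelim}

Everything in this section is standard; see \cite{Ben,J1,JK}. Throughout, $F$ is a field of characteristic $p>0$, groups are finite and modules are finitely generated. We write $N\mid M$ when $N$ is isomorphic to a direct summand of $M$, and $\nu(a)$ for the exponent of $p$ in a positive integer $a$.

\subsection{Vertices}

An $FG$-module $M$ is relatively $Q$-projective if $M\mid\Ind_Q^G\Res^G_QM$. For indecomposable $M$, the minimal such subgroups $Q$ are the vertices of $M$. They form a conjugacy class of $p$-subgroups, and each lies in a defect group of the block of $M$.

Green's indecomposability theorem \cite{Green} (see also \cite[\S 3.13]{Ben}) says that, over an algebraically closed field, induction from a subgroup of a $p$-group preserves indecomposability. We recall a well-known consequence, with its proof.

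\begin{lem}\label{L:Green}
Let $F$ be algebraically closed, $Q$ a $p$-subgroup of $G$, and $M$ a non-zero relatively $Q$-projective $FG$-module. Then $\nu(\dim M)\geq\nu(|G:Q|)$. If equality holds, then $\Res^G_QM$ has a direct summand of dimension prime to $p$.
\end{lem}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup containing $Q$. By Mackey's formula, Green's theorem and the Krull--Schmidt theorem, $\Res^G_PM$ is a direct sum of modules $\Ind_R^PU$, where $R=P\cap gQg^{-1}$ for some $g\in G$ and $U$ is an indecomposable summand of $\Res^G_RM$. Each of the dimensions $|P:R|\dim U$ is divisible by $|P:Q|$, which gives the inequality. If equality holds, then some term has $|R|=|Q|$ and $p\nmid\dim U$. In that case $R=gQg^{-1}$, and a conjugate of $U$ is the required summand.
\end{proof}

\subsection{Complexity}

The complexity $c_G(M)$ is the least integer $c\geq0$ such that $k^{-c}\dim P_k\to0$, where $P_\bullet$ is a minimal projective resolution of $M$. It is unchanged by extension of the field. The $p$-rank of an abelian $p$-group is the number of factors in a decomposition into non-trivial cyclic groups.

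\begin{lem}\label{L:cx}
Let $Q\leq G$ be an abelian $p$-group of $p$-rank $m$, and let $M$ be a relatively $Q$-projective $FG$-module. If $\Res^G_QM$ has a direct summand $U$ of dimension prime to $p$, then $c_G(M)=m$.
\end{lem}

\begin{proof}
Restriction, induction and tensoring with a fixed module preserve projective resolutions and multiply dimensions by a constant. So they do not increase complexity, and neither does passing to a summand. Since $p\nmid\dim U$, we have $F\mid U\otimes U^*$. Hence
\[
c_Q(F)\leq c_Q(U)\leq c_G(M)\leq c_Q(\Res^G_QM)\leq c_Q(F).
\]
Finally $c_Q(F)=m$: the tensor product of the periodic resolutions for the $m$ cyclic factors is a minimal resolution whose $k$th term is free of rank $\binom{k+m-1}{k}$.
\end{proof}

\subsection{Specht modules}

For a partition $\mu$ of $n$ and a commutative ring $R$, let $S^\mu_R=R\otimes_{\mathbb Z}S^\mu_{\mathbb Z}$ be the Specht module for $R\sym{n}$, and put $S^\mu=S^\mu_F$. The hook lengths of $\mu$ are denoted by $h_x$, where $x$ runs over the nodes of the Young diagram $[\mu]$. A partition is $2$-regular if its non-zero parts are distinct. For $k\leq n$ we let $\sym{k}\leq\sym{n}$ act on $\{1,\ldots,k\}$. If $T$ is a standard tableau, then $T_k$ denotes the partition occupied by the entries $1,\ldots,k$. A Young module is an indecomposable summand of the permutation module on the cosets of a Young subgroup.

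\begin{thm}\label{T:facts}
Let $\mu$ be a partition of $n$ and $K$ a field of characteristic zero.
\begin{enumerate}
\item[(i)] \textup{\cite[2.3.21, 2.7.40]{JK}} We have $\dim S^\mu=n!/\prod_xh_x$. For each $e\geq2$, the $e$-weight of $\mu$ is the number of hook lengths divisible by $e$. In particular, $\mu$ is an $e$-core if and only if there are none.
\item[(ii)] \textup{\cite[\S 6.1, 6.2.45]{JK}} Two partitions of $n$ label the same $p$-block if and only if they have the same $p$-core. A Sylow $p$-subgroup of $\sym{pw}$ is a defect group of a block of $p$-weight $w$.
\item[(iii)] \textup{\cite[4.12]{J1}, \cite[\S 3.2]{JK}} The module $S^\mu_K$ is absolutely simple. It has a basis $\{v_T\}$, Young's seminormal basis, indexed by the standard $\mu$-tableaux. For each $k$, the vector $v_T$ lies in a $K\sym{k}$-submodule isomorphic to $S^{T_k}_K$, and it is fixed by the transposition $(k-1,k)$ if $k-1$ and $k$ lie in the same row of $T$.
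\item[(iv)] \textup{\cite[11.5, 12.2, 13.18]{J1}} If $p$ is odd, then $S^\mu$ is indecomposable. If $\mu$ is $p$-regular, then $S^\mu$ has a simple self-dual head $D^\mu$, which occurs just once as a composition factor of $S^\mu$.
\item[(v)] \textup{\cite{J2,Erd}} Young modules are self-dual.
\end{enumerate}
\end{thm}

\section{Main results}\label{S:main}

The following are Theorems 3.1--3.3 of \cite{Lim}. We write $E_w$ for a subgroup of $\sym{n}$ generated by $w$ disjoint $p$-cycles. It is unique up to conjugacy, and is the group $V_1(p)\times\cdots\times V_1(p)$ of \cite{Lim}.

\begin{thm}\label{T:1}
If $S^\mu$ is indecomposable and has an abelian vertex of $p$-rank $m$, then $\mu$ is a $p^2$-core and $S^\mu$ has complexity $m$.
\end{thm}

\begin{thm}\label{T:2}
Let $\mu$ have $p$-weight $w$, and if $p=2$ assume that $\mu$ is $2$-regular. If a vertex $Q$ of $S^\mu$ is abelian, then $Q$ is conjugate to $E_w$. The $p$-rank of $Q$ and the complexity of $S^\mu$ are then both equal to $w$.
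\end{thm}

\begin{thm}\label{T:3}
Let $p=2$, and let $Q$ be a vertex of $S^\mu$, where $\mu$ is $2$-regular. For an integer $w\geq0$, these conditions are equivalent:
\begin{enumerate}
\item[(i)] $Q$ is abelian and has $2$-rank $w$;
\item[(ii)] $Q$ is elementary abelian and has $2$-rank $w$;
\item[(iii)] $\mu$ is a $4$-core and has $2$-weight $w$.
\end{enumerate}
When they hold, $S^\mu$ is a simple Young module with trivial source and complexity $w$.
\end{thm}

\section{Proof of the main results}\label{S:proofs}

In this section $\mu$ is a partition of $n$ and $G=\sym{n}$. We begin with the argument that is common to all primes.

\begin{proof}[Proof of Theorem \ref{T:1}]
Let $w$ be the $p$-weight of $\mu$ and $Q$ an abelian vertex of $S^\mu$. Let $p^{k_1},\ldots,p^{k_r}$ be the lengths of the non-trivial orbits of $Q$ on $\{1,\ldots,n\}$, and let $Q_1,\ldots,Q_r$ be the permutation groups induced on them. A transitive abelian permutation group is regular, so $|Q_i|=p^{k_i}$. We claim that
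\begin{equation}\label{E:chain}
w\;\leq\;\sum_{x\in[\mu]}\nu(h_x)\;\leq\;\nu(|Q|)\;\leq\;\sum_{i=1}^rk_i\;\leq\;\sum_{i=1}^rp^{k_i-1}\;\leq\;w.
\end{equation}
The first inequality holds because exactly $w$ hook lengths are divisible by $p$. By the hook formula, the second is Lemma \ref{L:Green} for the relatively $Q$-projective module $M=\overline F\otimes_FS^\mu$, where $\overline F$ is an algebraic closure of $F$. The third holds because $Q\leq Q_1\times\cdots\times Q_r$, and the fourth because $k\leq p^{k-1}$ for $k\geq1$. The fifth says that $Q$ moves at most $pw$ points, which follows from Theorem \ref{T:facts}(ii).

So equality holds throughout \eqref{E:chain}. The first equality says that no hook length is divisible by $p^2$, that is, $\mu$ is a $p^2$-core. The second says that $\nu(\dim M)=\nu(|G:Q|)$, so Lemmas \ref{L:Green} and \ref{L:cx} show that the complexity is the $p$-rank of $Q$.
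\end{proof}

We record what the remaining equalities in \eqref{E:chain} say about an abelian vertex:
\begin{equation}\label{E:shape}
Q=Q_1\times\cdots\times Q_r,\qquad |Q|=p^w,\qquad k_i=p^{k_i-1}\ \text{ for all }i.
\end{equation}

\subsection{Odd characteristic}

\begin{proof}[Proof of Theorem \ref{T:2} for odd $p$]
Here $k_i=p^{k_i-1}$ forces $k_i=1$. By \eqref{E:shape}, $Q$ is generated by $w$ disjoint $p$-cycles. The complexity is given by Theorem \ref{T:1}.
\end{proof}

\subsection{Characteristic two}

Let $p=2$, let $\OO$ be the ring of $2$-adic integers, and let $K$ be its field of fractions. For $\mu$ of $2$-weight $w$, we put $L=S^\mu_\OO$ and take
\[
E=E_w=\langle\,(k-1,k)\;:\;k=n,\,n-2,\,\ldots,\,n-2w+2\,\rangle .
\]
Colour each node $(i,j)$ by the parity of $i+j$, as on a chessboard. A partition is \emph{alternating} if the last nodes of its non-empty rows all have the same colour. Equivalently, consecutive non-zero parts have opposite parity.

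\begin{lem}\label{L:alt}
Every $2$-regular $4$-core is alternating.
\end{lem}

\begin{proof}
Let $\mu$ be $2$-regular, and suppose that $\mu_{i+1}>0$ and that $d=\mu_i-\mu_{i+1}$ is even. If $d\geq4$, the node $(i,\mu_i-3)$ has hook length $4$. Otherwise $d=2$, and the node $(i,\mu_{i+1})$ has hook length $4$ because $\mu_{i+2}<\mu_{i+1}$.
\end{proof}

\begin{lem}\label{L:trivial}
If $\mu$ is alternating, then the trivial module $\OO$ is a direct summand of $\Res^G_EL$.
\end{lem}

\begin{proof}
Let $\kappa$ be the $2$-core of $\mu$. For $k=n-2,n-4,\ldots,n-2w$, let $b_k\in\OO\sym{k}$ be the block idempotent labelled by $\kappa$. Since $b_k$ is central in $\OO\sym{k}$, these idempotents commute with one another. They also commute with $E$, because each generator of $E$ either lies in $\sym{k}$ or fixes $1,\ldots,k$. Their product $b$ therefore gives a decomposition $L=bL\oplus(1-b)L$ of $\OO E$-modules. It suffices to show that $bL$ is non-zero and that $E$ acts trivially on it.

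By Theorem \ref{T:facts}(ii) and (iii), $bS^\mu_K$ is spanned by the vectors $v_T$ for which all of $T_n,T_{n-2},\ldots,T_{n-2w}$ have $2$-core $\kappa$. Such a tableau exists, since $\kappa$ is obtained from $\mu$ by removing $w$ dominoes one at a time. Thus $bL\neq0$.

Fix such a $T$, and suppose that $T_k$ is alternating, where $(k-1,k)$ is one of the generators of $E$. Both $T_k$ and $T_{k-2}$ are built from $\kappa$ by adding dominoes, and each domino has one node of each colour. So the nodes containing $k-1$ and $k$ have different colours. If they lay in different rows, each would be the last node of its row in $T_k$, and they would have the same colour. Hence they are the last two nodes of one row. It follows that $(k-1,k)$ fixes $v_T$ and that $T_{k-2}$ is again alternating. Starting from $T_n=\mu$, we conclude that every generator of $E$ fixes $v_T$.
\end{proof}

\begin{prop}\label{P:split}
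Let $\mu$ be a $2$-regular $4$-core of $2$-weight $w$. Then $S^\mu\mid\Ind_E^GF$. Moreover, $S^\mu$ is a simple Young module with vertex $E$ and trivial source.
\end{prop}

\begin{proof}
By Lemmas \ref{L:alt} and \ref{L:trivial}, there are an $E$-fixed vector $v\in L$ and an $E$-invariant linear map $f\colon L\to\OO$ with $f(v)=1$. They define $\OO G$-homomorphisms
\[
L\xrightarrow{\ \alpha\ }\OO[G/E]\xrightarrow{\ \beta\ }L,\qquad
\alpha(y)=\sum_{gE\in G/E}f(g^{-1}y)\,gE,\qquad \beta(gE)=gv.
\]
The composite $\beta\alpha$ is the sum of the $|G:E|$ maps $y\mapsto f(g^{-1}y)\,gv$, each of which has trace $f(v)=1$. As $S^\mu_K$ is absolutely simple, $\beta\alpha$ is a scalar, and taking traces shows that this scalar is
\begin{equation}\label{E:scalar}
\frac{|G:E|}{\dim S^\mu}=\frac{1}{2^w}\prod_{x\in[\mu]}h_x .
\end{equation}
Exactly $w$ hook lengths are even and none is divisible by $4$, so this is an odd integer. Thus $\beta\alpha$ is invertible and $L\mid\OO[G/E]$. Tensoring with $F$ gives $S^\mu\mid\Ind_E^GF$.

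Now $S^\mu$ is indecomposable by Theorem \ref{T:facts}(iv), and $E$ is a Young subgroup. So $S^\mu$ is a Young module and has a vertex $Q\leq E$. This vertex is abelian, so $|Q|=2^w$ by \eqref{E:shape}. Hence $Q=E$, and the trivial module is a source.

Finally, $S^\mu$ is self-dual by Theorem \ref{T:facts}(v), so its socle, like its head, is isomorphic to $D^\mu$. Since $D^\mu$ occurs only once as a composition factor, the socle is not contained in the unique maximal submodule. Therefore $S^\mu$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2} for $p=2$]
Theorem \ref{T:1} shows that $\mu$ is a $4$-core, so $Q$ is conjugate to $E_w$ by Proposition \ref{P:split}. The complexity is $w$ by Theorem \ref{T:1} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
Clearly (ii) implies (i). Theorems \ref{T:1} and \ref{T:2} show that (i) implies (iii), and Proposition \ref{P:split} shows that (iii) implies (ii). The last assertion follows from Proposition \ref{P:split} and Theorem \ref{T:1}.
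\end{proof}

\section{Some further remarks}\label{S:remarks}

\begin{rem}
Take $p=2$ and $\mu=(5,2)$, so that $w=3$ and $\kappa=(1)$. The two tableaux selected in Lemma \ref{L:trivial} correspond to the chains
\[
(5,2)\supset(5)\supset(3)\supset(1)\qquad\text{and}\qquad(5,2)\supset(3,2)\supset(3)\supset(1).
\]
So $bL$ is a trivial $\OO E$-module of rank $2$. The scalar \eqref{E:scalar} is $630/14=45$.
\end{rem}

\begin{rem}
For $p=2$, the statement \eqref{E:shape} holds for every indecomposable Specht module with an abelian vertex, whether or not $\mu$ is $2$-regular. It says that the vertex has order $2^w$ and is a direct product of regular permutation groups of order $2$ or $4$ acting on disjoint sets. This recovers the restrictions in \cite[Proposition 4.4]{Lim} and also describes how the vertex sits inside $\sym{n}$. Our argument does not decide Lim's question \cite[\S 6]{Lim} of whether a cyclic factor of order $4$ can occur.
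\end{rem}

\end{document}
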